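# Separation fails at every level of the alternating index hierarchy above Büchi

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge3$ we construct two disjoint tree languages in the class $\Pi_n$ of the alternating Rabin–Mostowski hierarchy that no language in $\Pi_n\cap\Sigma_n$ separates. This answers negatively a question of Hummel, Michalewski and Niwiński, left open by Arnold, Michalewski and Niwiński. We prove the corresponding result for weak automata from level 2 on. In particular, there are disjoint regular $G_\delta$ tree languages with no regular $\mathbf\Delta^0_2$ separator.

## 1. Introduction

Let $\Pi_n$ be the class of languages of infinite binary trees recognised by alternating max-parity automata with $n$ consecutive priorities, the largest of which is even. Let $\Sigma_n$ be the class of their complements. These are the levels of the fixed-point hierarchy over binary trees. The Büchi class is $\Pi_2$ and the co-Büchi class is $\Sigma_2$.

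A set $K$ *separates* $L$ from $M$ if $L\subseteq K$ and $K\cap M=\emptyset$. A class has the *separation property* if any two disjoint members are separated by some $K$ such that both $K$ and its complement $\overline K$ belong to the class.

### Previous results

- Rabin [11] proved that $\Pi_2$ has the separation property.
- Santocanale and Arnold [12] proved that two disjoint languages recognised by *nondeterministic* automata of type $\Pi_n$ have a separator in $\Pi_n\cap\Sigma_n$. The separator even lies in the compositional closure of level $n-1$.
- Hummel, Michalewski and Niwiński [8] exhibited two disjoint co-Büchi game languages with no Borel separator. Hence separation fails for $\Sigma_2$. They asked whether it holds for all $\Pi_n$ and fails for all $\Sigma_n$.
- Arnold, Michalewski and Niwiński [2] proved that it fails for $\Sigma_n$ for every $n\ge2$, and adapted this to the weak $\Sigma$-classes. For deterministic word automata they proved that the $\Pi$-classes do have the property. They left the tree classes $\Pi_n$, $n\ge3$, open.

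To my knowledge, [2] is the strongest previous result on this question.

### New results

Let $W_n$ be the game tree language of type $\Pi_n$, defined in Section 2.

**Theorem 1.** *For every $n\ge3$ there are disjoint languages $L,M\in\Pi_n$, exchanged by a permutation of the alphabet, with the following property. If a regular language $K$ separates $L$ from $M$, then $W_n$ reduces to $K$ or to $\overline K$ by a non-expanding map. In particular, no language in $\Pi_n\cap\Sigma_n$ separates $L$ from $M$.*

Together with [11] and [2], this completes the classification.

**Corollary.** *Among the classes $\Sigma_n$ and $\Pi_n$ with $n\ge2$, only the Büchi class $\Pi_2$ has the separation property.*

The method also applies to the weak classes $\Pi^w_n$.

**Theorem 2.** *For every $n\ge2$ there are disjoint languages $L,M\in\Pi^w_n$ such that every regular language separating them is $\mathbf\Pi^0_n$-hard or $\mathbf\Sigma^0_n$-hard. In particular, $\Pi^w_n$ does not have the separation property.*

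Unlike the theorem of [8], these results are not purely topological. Section 6 shows that our pairs do have separators of the expected topological complexity. None of those separators is regular.

### The idea

We add a third player, Charlie, to the games of [8]. No play satisfies all three players. The language $L$ says that Eve and Charlie each have a winning strategy, and $M$ says the same of Adam and Charlie.

If one could select a winning strategy for Charlie, one could separate $L$ from $M$ by solving the remaining two-player game. We show that every regular separator overlooks one of Charlie's ways of winning. By inserting this overlooked option repeatedly, we encode an arbitrary parity game while keeping Charlie winning.

The construction is motivated by the undefinability of choice on the binary tree [6, 4], although that theorem is not used. Lemma 4 uses idempotent polynomials of minimal image, a device from tame congruence theory [7]. The final diagonal argument is Arnold's [1].

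## 2. Conventions

A tree over a finite alphabet $A$ is a map $t:\{1,2\}^*\to A$. Its subtree at $v$ is $t|_v$. The tree with root label $a$ and immediate subtrees $s,t$ is $a(s,t)$. Distinct trees have distance $2^{-d}$, where $d$ is the least depth at which they differ. A map $f$ *reduces* $X$ to $X'$ if $X=f^{-1}(X')$. Hardness for a Borel class refers to continuous reductions of subsets of the Cantor space.

Transitions of alternating automata are positive Boolean formulas over pairs (direction, state), with *true* and *false* allowed. Put
$$I_n=\{0,\dots,n-1\}\ \text{ for odd } n,\qquad I_n=\{1,\dots,n\}\ \text{ for even } n.$$
The class $\Pi_n$ is given by automata with priorities in $I_n$. The class $\Pi_n^w$ is given by those among them whose priorities never increase along transitions. The class $\Sigma_n^w$ consists of the complements of $\Pi_n^w$ languages.

All these classes are closed under finite intersection. In either hierarchy, both classes of level $n$ contain both classes of level $n-1$. Every regular language is recognised by a nondeterministic parity automaton. See [3] for background.

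A *game tree* is a tree over $\{\mathrm{Even},\mathrm{Odd}\}\times I_n$. Starting at the root, the player named at the current node chooses a child. Even wins if the largest priority seen infinitely often is even. These games are determined. The set $W_n$ consists of the game trees in which Even has a winning strategy.

**Fact** (Arnold [1]). *If $n\ge2$ and $X\in\Pi_n$, then a contraction reduces $X$ to $W_n$.*

The contraction unfolds the acceptance game into a binary tree, after one dummy move.

## 3. Regular separators of three-player games

This section contains the argument common to both theorems.

### 3.1 Games and contexts

There are three players: Eve ($\mathrm e$), Adam ($\mathrm a$) and Charlie ($\mathrm c$). Fix a finite alphabet in which each letter either is owned by one player or is a *stop letter*. Stop letters are needed only for Theorem 2.

Each player owns at least one letter. Fix one for each, and write $s\vee t$, $s\wedge t$ and $s\mathbin\square t$ for the trees with immediate subtrees $s,t$ whose roots carry the fixed letter of Eve, Adam and Charlie, respectively.

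A *position* of a tree is a node with no stop letter at a proper ancestor. A play starts at the root, and the owner of the current letter chooses a child. The play ends if it reaches a stop letter.

Each player $p$ has an objective consisting of:

- a set $O_p$ of infinite label sequences, invariant under adding and removing finite prefixes;
- a set $S_p$ of trees with a stop letter at the root.

A play is *good for $p$* if it is infinite with label sequence in $O_p$, or ends at a stop letter whose subtree is in $S_p$. Let $\mathrm{Win}_p$ be the set of trees in which $p$ has a strategy making every play good for $p$, whatever the other two players do. Put
$$P=\mathrm{Win}_{\mathrm c},\qquad L=P\cap\mathrm{Win}_{\mathrm e},\qquad M=P\cap\mathrm{Win}_{\mathrm a}.\tag{1}$$

**Throughout Section 3, assume that $L$ and $M$ are nonempty and that a regular language $K$ separates $L$ from $M$.**

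A *context* is obtained from a tree by choosing an antichain of positions and turning these positions into leaves labelled by variables. The antichain may be empty or infinite. We use variables $\alpha,\beta,\gamma$. We write $C[s]$ and $C[s,t]$ for substitution at all occurrences of $\alpha$, respectively of $\alpha$ and $\beta$, and similarly for three variables. Contexts are closed under substitution.

A play in a context also ends when it reaches a leaf. For a set $V$ of variables, player $p$ *forces $V$ in $C$* if $p$ has a strategy under which every play is good for $p$ or ends at a leaf labelled from $V$. Thus $t\in\mathrm{Win}_p$ means that $p$ forces $\emptyset$ in $t$.

Objectives ignore finite prefixes, so strategies can be concatenated. This gives the following rule, which we use throughout.

> **Composition.** Suppose $p$ forces $V$ in $C$. Replace the leaves of $C$ by contexts, possibly different at different leaves. If $p$ forces $V'$ in every context placed at a leaf labelled from $V$, then $p$ forces $V'$ in the result.

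A context in the variable $\alpha$ is *neutral* if all three players force $\{\alpha\}$ in it.

We also use the majority context
$$m=(\alpha\wedge\beta)\vee\big((\alpha\wedge\gamma)\vee(\beta\wedge\gamma)\big).$$
Eve forces every two-element set of variables in $m$, by choosing the corresponding conjunction. So does Adam, since that set meets every conjunction. Charlie forces $\{\alpha,\beta,\gamma\}$.

### 3.2 The congruence of the separator

Write $s\sim t$ if
$$D[s]\in K\iff D[t]\in K$$
for every context $D$ in the variable $\alpha$. The trivial context shows that $K$ is a union of $\sim$-classes. The next lemma is standard.

**Lemma 3.** *The relation $\sim$ has finitely many classes. Simultaneously replacing the subtrees at an antichain of positions by $\sim$-equivalent trees preserves the $\sim$-class of the whole tree.*

*Proof.* Fix a nondeterministic parity automaton for $K$. Write $s\approx t$ if $s$ and $t$ are accepted from the same states. Pasting runs shows that simultaneous replacement by $\approx$-equivalent subtrees preserves $\approx$. Hence $\approx$ refines $\sim$, and $\sim$ has finitely many classes.

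Now let $t'$ arise from $t$ by a replacement as in the statement. Divide the antichain into finitely many groups according to the pair of $\approx$-classes of $(t|_v,t'|_v)$. Without changing the $\approx$-classes of $t$ and $t'$, we may assume that the pair $(t|_v,t'|_v)$ itself is constant on each group.

Perform the replacement one group at a time. Each step changes some $D[s]$ into $D[s']$ with $s\sim s'$. Since contexts compose, $D[s]\sim D[s']$. ∎

### 3.3 Stable sets

For $X\subseteq P$, define:

- $[X]$, the set of trees in $P$ that are equivalent to a member of $X$;
- $N(X)$, the set of trees obtained by filling the leaves of a neutral context with members of $X$, possibly different at different leaves.

Both operators are monotone. Composition and Lemma 3 give
$$X\subseteq N(X)\subseteq P,\qquad N(N(X))=N(X),\qquad N([X])\subseteq[N(X)].\tag{2}$$
Composition also gives $N(L)=L$ and $N(M)=M$.

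We will use two tests for membership in $N(X)$.

**(T1)** *If two of $s_1,s_2,s_3\in P$ belong to $X$, then $m[s_1,s_2,s_3]\in N(X)$.*

Indeed, putting $\alpha$ in two places of $m$ and a tree from $P$ in the remaining place gives a neutral context.

**(T2)** *Let $t\in P$. Suppose each of Eve and Adam has a strategy in $t$ under which every play is good for that player or visits a node whose subtree is in $X$. Then $t\in N(X)$.*

To see this, cut $t$ at the minimal positions whose subtrees are in $X$. The two given strategies and Charlie's winning strategy show that the resulting context is neutral.

Call a nonempty set $X\subseteq P$ *stable* if $[X]=X=N(X)$. There are finitely many stable sets, and a nonempty intersection of stable sets is stable. Call an inclusion-minimal stable set a *core*. Distinct cores are disjoint, and every stable set contains a core.

By (2), $[N(X)]$ is stable for every nonempty $X\subseteq P$. In particular, $[L]\subseteq K$ and $[M]\subseteq\overline K$ are stable. Hence **there are at least two cores**. Cores have two further properties.

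**(C1)** *For every $t\in P$ there is a neutral context $E$ such that $E[t]$ lies in a core.*

The stable set $[N(\{t\})]$ contains a core. Any member of that core is equivalent to some $E[t]\in P$ with $E$ neutral, and then $E[t]$ lies in the core too.

**(C2)** *If $s,t$ lie in the same core, there is a neutral context $E$ with $E[s]\sim t$.*

The stable set $[N(\{s\})]$ is contained in that core, so it equals the core by minimality.

### 3.4 Collapsing a stable set

**Lemma 4.** *Let $H$ be a finite nonempty set with an arbitrary binary operation. There is a term built from this operation, constants from $H$ and a variable $x$, in which $x$ occurs and which defines a constant function on $H$.*

*Proof.* Consider only terms in which $x$ occurs. They are closed under composition. Choose one, $p$, whose image $U=p(H)$ has minimum size. Some positive iterate of $p$ is idempotent, and by minimality its image is still $U$. We may therefore assume that $p$ is the identity on $U$.

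For $v\in H$, define $\rho_v:U\to U$ by $\rho_v(u)=p(u\cdot v)$. Its image is the image of the term $p(p(x)\cdot v)$. By minimality, $\rho_v$ is onto, hence a permutation. Thus $\rho_v^k$ is the identity for $k=|U|!$ and every $v\in H$.

Fix $u\in U$, and define terms $q_0=u$ and $q_{j+1}=p(q_j\cdot x)$. The variable $x$ occurs in $q_k$, and $q_k(v)=\rho_v^k(u)=u$ for every $v\in H$. ∎

**Lemma 5.** *Let $Y,Z$ be stable and let $y\in Y$. There is a context $R$ in $\alpha,\beta$ such that:*

1. *all three players force $\{\alpha,\beta\}$ in $R$;*
2. *the trees $R[t,y]$ for $t\in Z$ belong to $Z$ and are pairwise equivalent;*
3. *$R[t,y]\in Y$ for every $t\in Y$.*

*Proof.* By (T1), the operation $s\cdot t=m[s,t,y]$ maps $Z\times Z$ into $Z$. By Lemma 3 it induces an operation on the finite set $Z/{\sim}$. Take a term given by Lemma 4 for this operation.

Translate the term into a context $R$. Replace $x$ by $\alpha$, replace each constant by a representative in $Z$, and translate a product as $m[R_1,R_2,\beta]$, where $R_1,R_2$ translate the factors. Item 2 holds by the choice of the term.

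By induction, Charlie forces $\{\alpha,\beta\}$ in the translation of every subterm, because the constants lie in $P$. Eve and Adam force $\{\alpha,\beta\}$ in the translation of every subterm *containing $x$*. For the inductive step, if $x$ occurs in the factor translated by $R_j$, they force the two arguments $R_j$ and $\beta$ of $m[R_1,R_2,\beta]$. Since $x$ occurs in the whole term, item 1 follows.

Finally, $R[\alpha,\alpha]$ is neutral by item 1. Hence $R[t,y]\in N(Y)=Y$ for $t\in Y$. ∎

### 3.5 An exit that the separator overlooks

A *switch* is a context in $\alpha,\beta$ in which Eve and Adam force $\{\alpha,\beta\}$, and Charlie forces $\{\alpha\}$ and also forces $\{\beta\}$. For example, $\alpha\mathbin\square\beta$ is a switch. If $B,B'$ are switches and $E$ is neutral, then composition shows that
$$E[B],\qquad B[\beta,\alpha],\qquad B'[B,\beta]$$
are switches.

**Lemma 6.** *There are distinct cores $Y,Z$, trees $y\in Y$ and $z\in Z$, and a switch $B$ such that $B[z,y]\in Z$.*

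*Proof.* Choose a core $Y_0$, a tree $y_0\in Y_0$, and a tree $z_0$ in another core. Given $z_k$, use (C1) to choose a neutral context $E_k$ such that
$$z_{k+1}=E_k[z_k\mathbin\square y_0]$$
lies in a core. Then $B_k=E_k[\alpha\mathbin\square\beta]$ is a switch and $z_{k+1}=B_k[z_k,y_0]$.

Suppose the sequence enters $Y_0$. Choose $k$ with $z_k\notin Y_0$ and $z_{k+1}\in Y_0$. Let $Y$ be the core of $z_k$, and take $y=z_k$, $Z=Y_0$, $z=y_0$ and $B=B_k[\beta,\alpha]$. Then $B[z,y]=z_{k+1}\in Z$.

Otherwise, there are $k<l$ such that $z_k,z_l$ lie in the same core $Z\ne Y_0$. Take $Y=Y_0$, $y=y_0$ and $z=z_k$. Composing $B_k,\dots,B_{l-1}$ in their first arguments gives a switch $B$ with $B[z,y]=z_l\in Z$. ∎

**Proposition 7.** *There are stable sets $Y,Z$, trees $y\in Y$ and $z\in Z$, a context $Q$ in $\alpha,\beta$, a context $D$ in $\alpha$, and $K'\in\{K,\overline K\}$ such that:*

- **(a)** *Eve and Adam force $\{\alpha,\beta\}$ in $Q$, and Charlie forces $\{\beta\}$ in $Q$;*
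- **(b)** *$Q[t,y]\in Z$ for every $t\in Z$;*
- **(c)** *$D[t]\in K'$ for every $t\in Y$, and $D[t]\notin K'$ for every $t\in Z$.*

*Proof.* Take $Y,Z,y,z,B$ from Lemma 6 and $R$ from Lemma 5. The trees $R[t,y]$ for $t\in Z$ lie in $Z$ and are pairwise equivalent. By (C2), there is a neutral context $E$ with $E[R[t,y]]\sim z$ for all $t\in Z$. Put
$$Q=B\big[E[R],\beta\big].$$
Item (a) follows by composition. For $t\in Z$, we have $Q[t,y]\in P$ and $Q[t,y]\sim B[z,y]\in Z$. This proves (b).

Apply Lemma 5 again with $Y$ and $Z$ exchanged and with $z$ in place of $y$, obtaining $R'$. Put
$$J=R'\big[R[\alpha,y],z\big].$$
Each of the maps $t\mapsto R[t,y]$ and $t\mapsto R'[t,z]$ preserves $Y$, $Z$ and $\sim$. The first sends $Z$ into one class, and the second sends $Y$ into one class. Consequently,
$$J[t]\sim J[y]\in Y\quad(t\in Y),\qquad J[t]\sim J[z]\in Z\quad(t\in Z).$$
Since $Y,Z$ are disjoint stable sets, $J[y]\not\sim J[z]$. So there is a context $D_0$ such that exactly one of $D_0[J[y]]$ and $D_0[J[z]]$ belongs to $K$. Take $D=D_0[J]$, and let $K'$ be whichever of $K,\overline K$ contains $D[y]$. ∎

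By (a), $Q[t,y]\in P$ for *every* tree $t$, because Charlie can exit to $y$. By (b), adding this exit does not move a tree out of $Z$.

## 4. Proof of Theorem 1

Fix $n\ge3$, and let $\kappa=\max I_n$, which is even.

### 4.1 The pair

The alphabet is $\{\mathrm e,\mathrm a,\mathrm c\}\times I_n\times I_n$. The first coordinate names the owner, and there are no stop letters. A label sequence $(p_k,i_k,j_k)_{k<\omega}$ is good

- for Eve if $\limsup i_k$ is even;
- for Adam if $\limsup j_k$ is even;
- for Charlie if $j_k-i_k$ is eventually constant, with value $1$ or $-1$.

Define $L,M$ by (1). Exchanging Eve with Adam, and the two priority coordinates with each other, exchanges $L$ with $M$. Every tree whose priority pairs are all $(\kappa,\kappa-1)$ lies in $L$. So both languages are nonempty.

They are disjoint. Otherwise, winning strategies of the three players would together determine a play good for all three. Charlie's condition would make the two upper limits differ by one, so they could not both be even.

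To recognise $\mathrm{Win}_p$, an alternating automaton follows a play, branching existentially at the nodes of $p$ and universally elsewhere. For Eve and Adam, it uses the appropriate coordinate of the last letter as its priority. So $\mathrm{Win}_{\mathrm e},\mathrm{Win}_{\mathrm a}\in\Pi_n$.

For Charlie, the automaton remembers the last difference $j-i$. It uses priority $0$ when the new difference equals the old one and is $\pm1$, and priority $1$ otherwise. So $P\in\Sigma_2$.

Since $n\ge3$, we have $\Sigma_2\subseteq\Pi_n$, and therefore $L,M\in\Pi_n$. This is the only step that fails for $n=2$.

### 4.2 Encoding a parity game

Let $K$ be a regular separator, and take $Y,Z,y,z,Q,D,K'$ from Proposition 7. We construct a non-expanding map $F$ on game trees such that
$$g\in W_n\ \Rightarrow\ F(g)\in Y,\qquad g\notin W_n\ \Rightarrow\ F(g)\in Z.\tag{3}$$

The game $g$ is simulated in two modes. In mode $+$, Eve has the role of Even and Adam has the role of Odd. In mode $-$, the roles are reversed. Write $o^s$ for the player who has role $o$ in mode $s$. For $i<\kappa$, put
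$$i^+=(i,i+1),\qquad i^-=(i+1,i).$$
In either mode, the player with role Even receives priority $i$, and the player with role Odd receives $i+1$.

For $g=(o,i)(g_1,g_2)$, define
$$F(g)=\big(y\wedge G^+(g)\big)\vee\big(z\wedge G^-(g)\big),$$
$$G^s(g)=
\begin{cases}
(o^s,i^s)\big(G^s(g_1),\,G^s(g_2)\big)&\text{if } i<\kappa,\\[2pt]
(o^s,\kappa,\kappa)\big(Q[F(g_1),y],\,Q[F(g_2),y]\big)&\text{if } i=\kappa.
\end{cases}$$
Every recursive call lies strictly below the root, so these equations define unique trees. By induction on $d$, the first $d$ levels of $F(g)$ and $G^\pm(g)$ depend only on the first $d$ levels of $g$. Hence $F$ is non-expanding.

When a play passes from $F(g|_v)$ into $G^s(g|_v)$, it starts a *round at $v$*. The round simulates a play of $g$ from $v$. It ends once a move is made from a node of priority $\kappa$. If that move leads to the node $w$ of $g$, the play is then at the root of $Q[F(g|_w),y]$.

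A play that stays forever in one round is good for Charlie. It is also good for the player whose role wins the simulated play.

At the root of $F(g|_v)$, each of Eve and Adam has both of the following options.

- **Even option:** ensure that the play enters $y$ or starts a round at $v$ in which this player has role Even.
- **Odd option:** ensure that the play enters $z$ or starts a round at $v$ in which this player has role Odd.

Eve takes the left disjunct for the Even option and the right disjunct for the Odd option. For the Even option, Adam chooses $y$ on the left and $G^-$ on the right. For the Odd option, he chooses $G^+$ on the left and $z$ on the right.

**Claim 1.** *$F(g)\in P$ for every $g$.*

Every play enters $y$, enters $z$, stays forever in its first round, or reaches a tree $Q[t,y]$. The trees $y$, $z$ and $Q[t,y]$ all lie in $P$, and an infinite round is good for Charlie. So Charlie has a winning strategy.

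**Claim 2.** *If $g\in W_n$, then $F(g)\in Y$.*

Fix a winning strategy $\sigma$ for Even in $g$, and let $p$ be Eve or Adam. Player $p$ always takes the Even option and follows $\sigma$ during rounds. In each copy of $Q$ between rounds, $p$ uses a strategy forcing $\{\alpha,\beta\}$. If the play reaches a $\beta$-leaf of that copy, it enters $y$. If it reaches an $\alpha$-leaf, it enters $F(g|_w)$, where $w$ is the current node of the simulated play.

Consider a resulting play that never enters one of these copies of $y$. There are three cases.

1. It stays forever in one copy of $Q$. Then it is good for $p$, by the choice of strategy in $Q$.
2. It stays forever in one round. The entire simulated play follows $\sigma$, so Even wins it. Hence the play is good for $p$.
3. It completes infinitely many rounds. Then it sees $(\kappa,\kappa)$ infinitely often. Since $\kappa$ is even and is the largest priority in the alphabet, the play is good for $p$.

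By Claim 1 and (T2), $F(g)\in N(\{y\})\subseteq Y$.

**Claim 3.** *If $g\notin W_n$, then $F(g)\in Z$.*

Fix a winning strategy $\tau$ for Odd in $g$. Let $V$ consist of the root and all nodes reachable under $\tau$ whose parent has priority $\kappa$. The set $V$ contains no infinite chain in the prefix order, since such a chain would give a play following $\tau$ and won by Even.

We prove $F(g|_v)\in Z$ for all $v\in V$ by well-founded induction. Assume it for all proper descendants of $v$ in $V$.

Let $p$ be Eve or Adam. In $F(g|_v)$, player $p$ takes the Odd option and follows $\tau$ for one round. Again there are three cases.

1. The play enters $z$, which is in $Z$.
2. The round is infinite. Odd wins the simulated play, so the play is good for $p$.
3. The round ends at $Q[F(g|_w),y]$ for a proper descendant $w\in V$ of $v$. This tree is in $Z$ by the induction hypothesis and Proposition 7(b).

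By Claim 1 and (T2), $F(g|_v)\in N(Z)=Z$. This completes the induction, and (3) follows.

### 4.3 Conclusion

The map $f(g)=D[F(g)]$ is non-expanding. By (3) and Proposition 7(c), it reduces $W_n$ to $K'$. This is the main assertion of Theorem 1.

Suppose that $K\in\Pi_n\cap\Sigma_n$. Then $\overline{K'}\in\Pi_n$, so a contraction $h$ reduces $\overline{K'}$ to $W_n$. The space of game trees is complete, so the contraction $h\circ f$ has a fixed point $g$. Then
$$g\in W_n\iff f(g)\in K'\iff h(f(g))\notin W_n\iff g\notin W_n,$$
a contradiction. ∎

**Remark.** Each of $\mathrm{Win}_{\mathrm e}$, $\mathrm{Win}_{\mathrm a}$ and $P$ is recognised by a nondeterministic automaton of the index stated in Section 4.1: the automaton sends an all-accepting state into the child that the player does not choose. So the separation theorem of [12] already fails when its two languages are intersected with one nondeterministic co-Büchi language, and only these intersections are assumed disjoint.

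## 5. Proof of Theorem 2

Fix $n\ge2$. The alphabet is $\{\vee,\wedge,\square,+,-\}$. The first three letters belong to Eve, Adam and Charlie, respectively, and $+,-$ are stop letters.

Following Skurczyński [13], define
$$T_1=\{t:\text{the letter $+$ occurs in }t\},\qquad
T_{k+1}=\{t:\ t|_{2^j1}\notin T_k\text{ for some }j\ge0\}.$$
Then $T_k\in\Sigma_k^w$, since each step dualises the automaton and adds a searching state with a new, largest, odd priority.

The language $T_k$ is also $\mathbf\Sigma^0_k$-hard. For $k=1$, write an open set as a countable union of clopen sets, and put $+$ at the node $2^j$ exactly when the input lies in the $j$-th of them. Label all other nodes $-$. For the inductive step, write a $\mathbf\Sigma^0_{k+1}$ set as $\bigcup_j\overline{X_j}$ with $X_j\in\mathbf\Sigma^0_k$, and place the output of a reduction of $X_j$ to $T_k$ at the node $2^j1$.

### 5.1 The pair

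Put $T=T_{n-1}$. Every infinite play is good for Eve and Adam, and not for Charlie. Every play that stops is good for Charlie and for exactly one other player:

- at $+(s,t)$, for Eve if $s\in T$, and for Adam otherwise;
- at $-(s,t)$, for Adam if $s\in T$, and for Eve otherwise.

Define $L,M$ by (1). Both contain trees with a stop letter at the root. They are disjoint, because no play is good for all three players.

An automaton for $\mathrm{Win}_{\mathrm e}$ or $\mathrm{Win}_{\mathrm a}$ follows the play in a state of priority $\max I_n$. At a stop letter, it starts an automaton for $T$ or $\overline T$, both of which are in $\Pi_n^w$. An automaton for $P$ follows the play in one state of odd priority and accepts at a stop letter. Thus $P\in\Sigma_1^w\subseteq\Pi_n^w$, and $L,M\in\Pi_n^w$.

### 5.2 The reduction

Let $K$ be a regular separator, and take the objects of Proposition 7. Let $X$ be any $\mathbf\Pi^0_n$ subset of the Cantor space. Write $X=\bigcap_kX_k$ with $X_k\in\mathbf\Sigma^0_{n-1}$, and let $f_k$ continuously reduce $X_k$ to $T$.

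For a point $r$ of the Cantor space, put $s_k=f_k(r)$ and define
$$H_k=\big(y\wedge{+}(s_k,s_k)\big)\vee\big(z\wedge{-}(s_k,s_k)\big),\qquad
F_k=m\big[H_k,\ z,\ Q[F_{k+1},y]\big].$$
The recursive call lies strictly below the root. Hence these equations define trees depending continuously on $r$. The trees $H_k$, $z$ and $Q[F_{k+1},y]$ lie in $P$, so $F_k\in P$.

As with the two options in Section 4.2, we have the following.

- If $s_k\in T$, each of Eve and Adam can ensure in $H_k$ that the play enters $y$ or stops with a good outcome for that player.
- If $s_k\notin T$, each can ensure that the play enters $z$ or stops with a good outcome for that player.

*Suppose $r\in X$.* Each of Eve and Adam plays in $F_0$ as follows. In each $F_k$, force the first and third arguments of $m$. In $H_k$, use the first strategy above. In $Q$, force $\{\alpha,\beta\}$. Every resulting play enters $y$, stops with a good outcome, or is infinite and therefore good. By (T2), $F_0\in N(\{y\})\subseteq Y$.

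*Suppose $r\notin X$.* Choose $k$ with $s_k\notin T$. Then $H_k\in Z$ by (T2), so $F_k\in Z$ by (T1), applied to the first two arguments. Whenever $F_{j+1}\in Z$, Proposition 7(b) puts the third argument of $F_j$ in $Z$. Then $F_j\in Z$ by (T1), applied to the last two arguments. Descending from $k$ gives $F_0\in Z$.

Thus $r\mapsto D[F_0]$ continuously reduces $X$ to $K'$. Since $K'$ does not depend on $X$, it is $\mathbf\Pi_n^0$-hard. Therefore $K$ is $\mathbf\Pi^0_n$-hard or $\mathbf\Sigma^0_n$-hard. By strictness of the Borel hierarchy, $K\notin\mathbf\Delta^0_n$.

Finally, $\Pi_n^w\subseteq\mathbf\Pi^0_n$ (see [5]). In our convention this follows by induction: by König's lemma, acceptance from a state of the top priority is a countable intersection of finite positive Boolean combinations of clopen conditions and $\Sigma^w_{n-1}$ conditions on subtrees. Hence $K\notin\Pi_n^w\cap\Sigma_n^w$. ∎

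## 6. Regularity cannot be dropped

For $n\ge2$, any two disjoint $\mathbf\Pi_n^0$ sets have a $\mathbf\Delta_n^0$ separator [9, §22]. So the pair of Theorem 2 has such a separator, but no regular one.

The situation in Theorem 1 is the same. The next proposition is an instance of the classical stage comparison method [10]. I include its proof for completeness and do not claim it as new.

**Proposition 8.** *Let $n\ge2$. Any two disjoint languages $L,M\in\Pi_n$ are separated by a set $S$ such that both $S$ and $\overline S$ reduce continuously to $W_n$.*

*Proof.* As before, a round in a game tree lasts until a move is made from a node of priority $\kappa=\max I_n$.

For ordinals $\xi$, define $U_\xi$ recursively. It consists of the game trees from which Odd can ensure that the first round either is infinite and won by Odd, or ends at a subtree in $\bigcup_{\eta<\xi}U_\eta$. Let $|g|$ be the least $\xi$ with $g\in U_\xi$, or $\infty$ if there is none.

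If $|g|>\xi$, then by determinacy Even can ensure that the round is infinite and won by Even, or ends at a subtree of rank at least $\xi$. Taking $\xi$ above all ordinal ranks shows that Even wins when $|g|=\infty$. Otherwise Odd wins by decreasing the rank. So $g\in W_n$ exactly when $|g|=\infty$.

Given game trees $g,h$, players I and II alternately play one round in $g$ and one round in $h$, starting with $g$. Player I has role Even in $g$ and role Odd in $h$. An infinite round decides the winner. If all rounds end, the play is a draw.

- If $|h|<|g|$, player I can force a win. Unless I wins an infinite round, I reaches $g'$ with $|g'|\ge|h|$ and then $h'$ with $|h'|<|h|$. This preserves the inequality and decreases the second rank.
- If $|g|\le|h|$ and $|g|<\infty$, player II can force a win. Unless II wins an infinite round, II reaches $g'$ with $|g'|<|g|$ and then $h'$ with $|h'|\ge|g'|$. This preserves the inequality and decreases the first rank.

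Let $t\mapsto g_t$ and $t\mapsto h_t$ continuously reduce $L$ and $M$ to $W_n$. By disjointness, at least one of $|g_t|,|h_t|$ is an ordinal for every $t$. The set $S=\{t:|h_t|<|g_t|\}$ therefore separates $L$ from $M$. Moreover, $t\in S$ exactly when I can force a win or a draw, and $t\notin S$ exactly when II can.

For either player, "win or draw" is a parity condition over $I_n$. Keep the priorities in rounds where that player is Even. In the other rounds, add one to every priority below $\kappa$. The resulting game trees depend continuously on $t$ and give the two reductions. ∎
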